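\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{{\mathbb G}}
\newcommand{\rest}{\restriction}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\bigl|\,#1\,\bigr|}
\newcommand{\map}[3]{#1\colon #2 \to #3}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}

\title{Uniqueness of the Gurari{\u\i} space\\ by an exact back-and-forth argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive isometric uniqueness and almost homogeneity of the
Gurari{\u\i} space from a single extension lemma, by a back-and-forth
argument that never revises a choice and sums no errors.
\end{abstract}

\section{Introduction}

A separable Banach space $\G$ is a \emph{Gurari{\u\i} space} if, for
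all finite dimensional Banach spaces $X\subseteq Y$ and all $\eps>0$,
each isometric linear embedding of $X$ into $\G$ has an injective
linear extension $\map gY\G$ with $\norm g\cdot\norm{g^{-1}}<1+\eps$.
Gurari{\u\i}~\cite{Gur} showed that such spaces exist, and
Lusky~\cite{Lus}, relying on work of Lazar and
Lindenstrauss~\cite{LL}, showed that any two of them are isometric.
Kubi\'s and Solecki~\cite{KS} found an elementary proof of a stronger
statement, Theorem~\ref{main} below; see also \cite{GK}. The simplest
earlier proof of this statement known to us is theirs, with the first
lemma proved as in Cabello S\'anchez, Garbuli\'nska-W\c{e}grzyn and
Kubi\'s~\cite[Section~3]{CGK}. It starts with a lemma on approximate
amalgamation and a lemma on approximate inverses. It then builds two
sequences of almost isometric operators which approximately extend and
approximately invert one another, sums the errors to get convergence,
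and checks that the two limits are mutually inverse.
Ben~Yaacov~\cite{BY} proves uniqueness without such bookkeeping, after
developing a general theory of approximate isometries. A model
theoretic proof appears in Ben~Yaacov and Henson~\cite{BH}.

The proof in Section~\ref{S:uniq} needs neither of the two lemmas, no
series of errors, and no general theory. Instead of mapping one
Gurari{\u\i} space into the other, we map an auxiliary normed space
into both. The two operators are extended exactly, one vector at a
time, subject to one inequality with a fixed constant. The graph of
the required isometry is then read off from them, and its linearity,
its surjectivity and the distance estimate take a line or two each.
Half of the same construction gives universality, as we note in
Section~\ref{S:univ}.

The ingredients have precedents. The seminorm in Lemma~\ref{ext} is
an infimal convolution, of the kind used for amalgamation in
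\cite[Section~1]{BH} and \cite[Section~3]{CGK}. Comparing two tuples
of vectors up to a weighted $\ell_1$ error also occurs in
\cite[Section~1]{BH}. Ben~Yaacov, Doucha, Nies and
Tsankov~\cite[Sections~3 and~5]{BDNT} obtain isomorphisms of metric
structures by matching subsequential limits of two dense sequences
built by back-and-forth, and our last step is a linear version of that
device. What we add is the observation that the Gurari{\u\i} property
directly gives exact extensions when the error is measured in an
arbitrary auxiliary norm, and that for a suitable norm this alone
yields the whole theorem.

We follow the terminology of \cite{KS}. Scalars may be real or
complex. An \emph{isometry} is a norm preserving linear operator, not
necessarily onto. A linear operator $f$ is an \emph{$\eps$-isometry}
when $(1+\eps)^{-1}<\norm{f(x)}<1+\eps$ for all unit vectors $x$; this
implies $\abs{\norm{f(x)}-1}<\eps$ for such $x$. The extension $g$ in
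the definition of a Gurari{\u\i} space can be taken to be an
$\eps$-isometry. Indeed, if $X\neq\{0\}$, then $\norm g$ and
$\norm{g^{-1}}$ are both at least $1$, hence both less than $1+\eps$;
if $X=\{0\}$, we may rescale $g$.

\begin{tw}[Kubi\'s and Solecki~\cite{KS}]\label{main}
Suppose that $E$ and $F$ are separable Gurari{\u\i} spaces, $X$ is a
finite dimensional subspace of $E$, and $\eps>0$. For every
$\eps$-isometry $\map fXF$ there is a bijective isometry $\map hEF$
with $\norm{h\rest X-f}<\eps$.
\end{tw}

The case $X=\{0\}$ is the uniqueness theorem.

\begin{wn}[Lusky~\cite{Lus}]
Any two separable Gurari{\u\i} spaces are linearly isometric.
\end{wn}

\section{Proof of uniqueness}\label{S:uniq}

For linear operators $\map SVE$ and $\map TVF$ defined on the same
finite dimensional normed space $V$, put
\[
d(S,T)=\max_{\norm v\leq1}\abs{\norm{Sv}-\norm{Tv}}.
\]
The operators need not be injective, and the norm of $V$ serves only
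to measure the error.

\begin{lm}\label{ext}
Let $E$ be a Banach space, $F$ a Gurari{\u\i} space, and
$V\subseteq W$ finite dimensional normed spaces. If $\map SWE$ and
$\map TVF$ are linear and $d(S\rest V,T)<\eta$, then $T$ has a linear
extension $\map{T'}WF$ with $d(S,T')<\eta$.
\end{lm}

\begin{proof}
Let $c=d(S\rest V,T)$ and define a seminorm on $W$ by
\[
p(w)=\inf_{v\in V}\bigl(\norm{Tv}+\norm{S(w-v)}+c\norm{w-v}\bigr).
\]
Using $\norm{Tv}\geq\norm{Sv}-c\norm v$ and the triangle inequality
for the lower bound, and $v=0$ for the upper bound, we get
\[
\norm{Sw}-c\norm w\leq p(w)\leq\norm{Sw}+c\norm w\qquad(w\in W).
\]
If $w\in V$, the expression under the infimum is at least
$\norm{Tv}+\norm{T(w-v)}\geq\norm{Tw}$, and it equals $\norm{Tw}$ at
$v=w$. Thus $p(w)=\norm{Tw}$ on $V$.

Consequently, $T$ induces an isometry into $F$ on the image of $V$ in
the normed space $(W/\ker p,\,p)$. Given $\delta>0$, extend it to a
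$\delta$-isometry $W/\ker p\to F$ by the Gurari{\u\i} property, and
compose with the quotient map. This gives an extension $\map{T'}WF$ of
$T$ with $\abs{\norm{T'w}-p(w)}\leq\delta p(w)$ for $w\in W$. Hence
$d(S,T')\leq c+\delta(\norm S+c)$, which is less than $\eta$ for small
$\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since the unit sphere of $X$ is compact, we can fix $\eta$ with
$d(\mathrm{id}_X,f)<\eta<\eps$. Let $(a_n)_{n\geq1}$ and
$(b_n)_{n\geq1}$ list countable dense subsets of $E$ and $F$,
respectively, each element being repeated infinitely often. Adjoin to
$X$ new linearly independent vectors $e_1,e_2,\dots$, and norm the
resulting vector space $Z$ of finite sums by
\[
\Bigl\|x+\sum_nt_ne_n\Bigr\|=\norm x+\sum_n\frac{|t_n|}n .
\]
Thus $e_n\to0$ in $Z$.

We define linear maps $\map SZE$ and $\map TZF$ successively on the
spaces $X+\operatorname{span}\{e_1,\dots,e_m\}$, keeping $d(S,T)<\eta$
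on each of them. On $X$, let $S=\mathrm{id}_X$ and $T=f$. At step
$m=2n-1$, put $Se_m=a_n$ and extend $T$ by Lemma~\ref{ext}. At step
$m=2n$, put $Te_m=b_n$ and extend $S$ by the same lemma with the roles
of $E$ and $F$ exchanged. The resulting (unbounded) maps satisfy
\begin{equation}\label{star}
\abs{\norm{Sz}-\norm{Tz}}\leq\eta\norm z\qquad(z\in Z).\tag{$*$}
\end{equation}

Consider the linear subspace\footnote{In the theory of automatic
continuity, $H$ is known as the separating space of the map
$z\mapsto(Sz,Tz)$.}
\[
H=\{(x,y)\in E\times F\colon Sz_k\to x\text{ and }Tz_k\to y
\text{ for some }z_k\to0\text{ in }Z\}.
\]
By \eqref{star}, $\norm x=\norm y$ whenever $(x,y)\in H$. So $H$ is
the graph of an isometry $h$ from a subspace of $E$ onto a subspace
of $F$.

Let $x\in E$. By the odd steps, some subsequence $(z_k)$ of $(e_n)$
satisfies $Sz_k\to x$. As $z_k\to0$, inequality \eqref{star} applied
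to $z_k-z_l$ shows that $(Tz_k)$ is Cauchy. Hence $x$ is in the domain
of $h$, and $Tz_k\to h(x)$. Symmetrically, the even steps put every
$y\in F$ in the range of $h$. So $\map hEF$ is a bijective isometry.

Finally, if $x\in X$ and $(z_k)$ is as above, then $S(z_k-x)\to0$ and
$T(z_k-x)\to h(x)-f(x)$. Applying \eqref{star} to $z_k-x$ and letting
$k\to\infty$ gives $\norm{h(x)-f(x)}\leq\eta\norm x$. Therefore
$\norm{h\rest X-f}\leq\eta<\eps$.
\end{proof}

\section{On universality}\label{S:univ}

That $\G$ contains isometric copies of all separable Banach spaces is
classical. The history is recalled in \cite[Section~3]{KS}, where an
elementary proof is given by means of a further lemma and a second
approximation scheme. Here no further argument is needed.

\begin{tw}
For every separable Banach space $E$ there is an isometry of $E$ into
the Gurari{\u\i} space.
\end{tw}

\begin{proof}
Run the construction of Section~\ref{S:uniq} with $F=\G$, $X=\{0\}$
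and $\eta=1$, but at every step $m$ put $Se_m=a_m$ and extend $T$.
This is possible because Lemma~\ref{ext} allows $E$ to be any Banach
space. Then \eqref{star} holds, and as before $H$ is the graph of an
isometry defined on all of $E$.
\end{proof}

\end{document}
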